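# Stable Regular Black Holes with Scalar Hair and Their Critical Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study regular black holes of General Relativity minimally coupled to a self-interacting scalar field in $D\ge4$ dimensions. For every $D\ge12$ we construct exact, asymptotically flat, geodesically complete black holes with a single horizon, and we prove that they are linearly stable against scalar, vector and tensor perturbations of every multipole. Their scalar field is a phantom only inside the horizon. The bound on $D$ is optimal. For $D\le11$, every static, spherical, asymptotically flat hairy black hole is unstable, whatever the potential and the fall-off, provided that the horizon is non-degenerate and that there is no throat or zero of the kinetic function on or outside it. The stable solutions decay too slowly to have a finite ADM mass, and we show that in this class Schwarzschild fall-off always implies instability. If stability is not required, finite mass is attainable in every $D\ge4$: we give a fixed phantom potential that supports exact regular solutions of all positive masses, and these obey the first law of thermodynamics.

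## I. Introduction

By Penrose's theorem, a globally hyperbolic black hole spacetime with a trapped surface and a non-compact Cauchy surface can be complete only if the null energy condition fails. The simplest matter that violates this condition is a phantom scalar field. With such a field, Bronnikov and Fabris [1] obtained four-dimensional black holes whose interior bounces and expands towards de Sitter space. Having no inner horizon, they escape mass inflation.

Karakasis, Mavromatos and Papantonopoulos [2] extended this construction to arbitrary $D$, using the areal radius $\sqrt{r^2+A^2}$. For $D\ge5$ the mass of their solutions diverges unless a cutoff is introduced. All constants of the solution also enter the potential, so there is no first law. They left stability against scalar, vector and tensor perturbations as an open problem.

What is known about stability concerns four dimensions and is mostly negative. The solutions of [1] were found numerically to be radially unstable, except when the horizon lies exactly at the throat [3]. Exact asymptotically flat black holes with canonical hair were found unstable in [4]. One can also confine the phantom behaviour to the strong-field region, which gives a "trapped ghost" [5]. Bronnikov and Ibadov [6] recently studied the monopole perturbations of such a family. When the kinetic function vanishes somewhere in the exterior, the perturbation equation is singular there, and finiteness generically removes the growing modes. When the ghost is entirely hidden by the horizon, they found instability for all masses. We know of no regular black hole of this theory, in any dimension, whose stability has been established for all multipoles.

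In this work we determine the dimensions in which such objects exist. We consider exteriors on which the radial perturbation equation is non-singular, a class that includes every ghost-free exterior. Our main result is that *in this class, linearly stable, asymptotically flat regular black holes with scalar hair exist if and only if $D\ge12$.*

The threshold has a flat-space ancestor. Cabré and Capella [7] showed that, for generic $g$, non-constant bounded radial solutions of $-\Delta u=g(u)$ are unstable in at most ten space dimensions, and that stable examples exist from eleven on. We adapt their test functions for the instability proof. For the stability proof the coupling to gravity is essential, and in the dipole sector it is not a small correction, however weak the hair.

We also remove the cutoff and restore the first law in every $D\ge4$, with a second family of solutions. It is a phantom relative of the singular black holes of Feng, Lü and Wen [8], whose potential is also independent of the mass. Related phantom solutions are those of [9] in four dimensions and the (A)dS wormholes of [10].

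The article is organized as follows. In Section II we construct the two families and prove their regularity. In Section III we derive the perturbation equations for arbitrary $D$. In Section IV we prove instability for $D\le11$ and stability for $D\ge12$. Section V contains our conclusions.

## II. Setup of the theory and exact regular black holes in $D$ dimensions

We use the action and the ansatz of [2], with $8\pi G_D=1$ and $n=D-2\ge2$:

$$
S=\int d^Dx\sqrt{-g}\left\{\frac R2-\frac12f(\phi)\nabla_\mu\phi\nabla^\mu\phi-V(\phi)\right\},\qquad ds^2=-b\,dt^2+\frac{dr^2}{b}+W^2d\Omega_n^2 . \tag{1}
$$

The field is canonical where $f>0$ and a phantom where $f<0$. The Einstein equations are equivalent to

$$
f\phi'^2=-\frac{nW''}{W},\qquad C'=-2(n-1)W^{n-2},\qquad V=-\frac{n\,(W^nb')'}{4W^n},\qquad C\equiv W^{n+2}\Big(\frac b{W^2}\Big)' . \tag{2}
$$

Where $\phi'\neq0$, the scalar equation follows from the Bianchi identity. Hence any $W$ and any $\phi$ with $\phi'\ne0$ generate a solution, with $f$ and $V$ read off from (2).

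We call a solution asymptotically flat if $b\to1$ and $W'\to1$ as $r\to\infty$, with no rate imposed. This includes the $D\ge5$ solutions of [2].

Let $W$ be smooth, positive and even on the real line, with $W'\to1$ and $WW''\to0$ as $r\to+\infty$. For a constant $c>0$ we take

$$
C=c-2(n-1)\int_0^rW^{n-2}dr,\qquad b=-W^2\int_r^\infty\frac{C\,dr}{W^{n+2}} . \tag{3}
$$

Since $C/W^{n-1}\to\mp2$ as $r\to\pm\infty$, we have $b\to1$ at $+\infty$. The odd part of $C$ drops out of the integral over the whole line, so $b/W^2\to-c\int_{\mathbb R}W^{-n-2}dr<0$ at $-\infty$. This end is asymptotically de Sitter. Because $C$ decreases strictly, $b/W^2$ rises to a single maximum and then falls to zero. Therefore $b$ has exactly one zero $r_h$, and it is simple. Any $r_h>0$ can be prescribed, since $b(r_h)=0$ is a linear equation for $c$ with a positive solution.

The orthonormal Riemann components are combinations of $b''$, $b'W'/W$, $bW''/W$ and $(1-bW'^2)/W^2$. All of these are bounded, as follows from $b'=2bW'/W+C/W^n$.

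The Kruskal extension is also geodesically complete. A geodesic with energy $E$, angular momentum $L$ and squared tangent $-\delta$ obeys

$$
\dot r^2=E^2-b\left(\delta+L^2/W^2\right)\le{\rm const}\,(1+r^2),
$$

so $r$ stays bounded on finite affine intervals. Write the two-dimensional metric as $-F(X_+X_-)\,dX_+dX_-$. Then $F\dot X_+\dot X_-=\delta+L^2/W^2$ is bounded, and the geodesic equations take the form $(F\dot X_\pm)^{\cdot}=X_\pm\times(\text{bounded})$. Solutions of such linear equations cannot blow up in finite affine time.

### A. Finite mass and the first law

We first take $f=-1$ and the areal radius of the $D$-dimensional Ellis wormhole (see [10]). In terms of an angle $0<\theta<\pi$,

$$
\Big(\frac AW\Big)^{n-1}=\sin\theta,\qquad W'=\cos\theta,\qquad \theta'=-\frac{(n-1)\sin\theta}{W},\qquad \phi=\sqrt{\frac n{n-1}}\;\theta . \tag{4}
$$

Then $WW''=(n-1)\sin^2\theta$, so the first of Eqs. (2) holds. Moreover $C=c-2W^{n-1}W'$. Setting $c=\chi A^{n+1}$, we obtain

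$$
b=1-\chi W^2I(\theta),\qquad I(\theta)=\frac1{n-1}\int_0^\theta(\sin\vartheta)^{\frac2{n-1}}d\vartheta , \tag{5}
$$

$$
V=\frac{n\chi}2\left[(n+\cos2\theta)\,I(\theta)-(\sin\theta)^{\frac{n+1}{n-1}}\cos\theta\right]. \tag{6}
$$

The potential contains only the coupling $\chi$, so $A$ is a true integration constant. At infinity both $b$ and $bW'^2$ behave as $1-c/[(n+1)W^{n-1}]$. The ADM mass is therefore finite and takes all positive values,

$$
M=\frac{n\,\Omega_n}{2(n+1)}\,\chi A^{n+1}, \tag{7}
$$

where $\Omega_n$ is the area of the unit sphere. The bounce lies inside the horizon when $\chi A^2I(\pi/2)>1$. For $n=2$ this is the solution of [1].

At the horizon we have $W_h^{-2}=\chi I(\theta_h)$ and $A^{n-1}=W_h^{n-1}\sin\theta_h$. Varying these relations at fixed $\chi$, and using $b'(r_h)=C(r_h)/W_h^n$, we find

$$
\frac{dA}A=\Big(1-\frac{2\cot\theta_h}{\chi A^2}\Big)\frac{dW_h}{W_h},\qquad b'(r_h)=\frac c{W_h^n}\Big(1-\frac{2\cot\theta_h}{\chi A^2}\Big). \tag{8}
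$$

With $T=b'(r_h)/4\pi$ and the area entropy $\mathcal S=2\pi\Omega_nW_h^n$, this gives

$$
dM=\frac{n\Omega_n}2W_h^{n-1}b'(r_h)\,dW_h=T\,d\mathcal S . \tag{9}
$$

The ordinary first law thus holds in every $D\ge4$. The mismatch found for $D=4$ in [2] arises from varying $r_h$ at fixed $A$, which changes $\chi$ and hence the theory.

### B. Slowly decaying hair with a trapped ghost

For $n\ge3$, the second family is defined by (3) and

$$
W=\rho\,(1+z),\qquad \phi'=\frac{\sqrt z}\rho,\qquad \rho=\sqrt{r^2+A^2},\qquad z=\Big(\frac A\rho\Big)^{2a},\qquad a=\frac1n . \tag{10}
$$

The scalar field is monotonic and bounded. Using $A^2/\rho^2=z^n$, we find

$$
W'=\frac r\rho\,[1+(1-2a)z],\qquad f=\frac n{1+z}\left[2a(1-2a)-z^{n-1}-(1-4a^2)z^n\right]. \tag{11}
$$

The last bracket decreases with $z$. It is positive at $z=0$ and negative at $z=1$. So the field is a phantom only in a region $|r|<r_0$, where $r_0/A$ depends on $n$ alone. For $r_h>r_0$ the exterior is ghost-free and obeys the null energy condition.

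The functions $f$ and $V$ are analytic on the open range of $\phi$. At the flat end, $f$ tends to a positive constant and $V=O(|\phi-\phi_\infty|^{2n+2})$. The metric approaches flat space as $r^{-2/n}$, so the mass integral diverges, as it does for the $D\ge5$ solutions of [2].

## III. Linear perturbations

We call an exterior *admissible* if $r_h$ is a simple zero of $b$, if $b>0$ for $r>r_h$, and if $W'>0$ and $f\ne0$ for $r\ge r_h$. For an asymptotically flat solution with $f>0$, the condition $W'>0$ is automatic because $W''\le0$.

On an admissible exterior we redefine the field so that $f=\pm1$. We write the formulas for $f=+1$. The phantom case, needed only for spherical perturbations, follows from $\phi\to i\phi$.

We use the coordinate $y=\ln W$, write $\partial=d/dy$, and define

$$
\sigma=\frac1{W'},\qquad N=\frac b{\sigma^2},\qquad J=\sigma W^{n-1},\qquad \xi=\partial\phi,\qquad \gamma=\partial\ln\sqrt b,\qquad \tau=\partial\ln(JN). \tag{12}
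$$

The background equations give

$$
\begin{gathered}
\partial\ln\sigma=\frac{\xi^2}n,\qquad \tau=n-1+2\gamma-\frac{\xi^2}n,\qquad nN\tau=n(n-1)-2W^2V,\\
W^2V_\phi=N(\partial\xi+\tau\xi),\qquad C=2JN(\gamma-1),\qquad \partial C=-2(n-1)J .
\end{gathered}\tag{13}
$$

For the multipole $\ell$ we put $k^2=\ell(\ell+n-1)$.

A minimally coupled scalar does not source tensor or vector perturbations. For $\ell\ge2$ their master variables therefore obey the source-free equations of [11], which hold on any spherically symmetric background:

$$
W^{-n}D^a(W^nD_a\Psi_T)=\frac{k^2}{W^2}\Psi_T,\qquad W^{n}D^a(W^{-n}D_a\Psi_V)=\frac{k^2-n}{W^2}\Psi_V . \tag{14}
$$

Here $D_a$ is the derivative of the $(t,r)$ metric. Both equations have a manifestly positive conserved energy. The vector dipole is stationary and only adds angular momentum. Stability is thus decided by the scalar-type perturbations.

### A. The scalar-type master equations

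Master equations for this sector were given by Jansen, Rostworowski and Rutkowski [12], who computed them for $n\le9$ and extrapolated in $n$. We need $n\ge10$, so we derive them here for arbitrary $n$.

Let $Y$ be a real harmonic of unit norm on the sphere $(\Omega_{ij},\nabla_i)$, with $\ell\ge1$. We define the trace-free tensor $Y_{ij}$, its squared norm $\mu$ and a function $\mathcal D$ by

$$
Y_{ij}=\Omega_{ij}Y+\frac n{k^2}\nabla_i\nabla_jY,\qquad \mu=\oint Y_{ij}Y^{ij}=n(n-1)\frac{k^2-n}{k^2},\qquad \mathcal D=2k^2-2nN(1-\gamma). \tag{15}
$$

For $\ell=1$, both $Y_{ij}$ and $\mu$ vanish. From (13),

$$
G\equiv J\mathcal D=2k^2J+nC,\qquad \partial G=\frac{2k^2}nJ(\xi^2+\mu). \tag{16}
$$

Since $C(r_h)=W_h^nb'(r_h)>0$, we have $\mathcal D>0$ throughout a canonical exterior.

An angular coordinate change removes the perturbation of the area element of the spheres. We can then write the scalar field as $\phi+\Phi Y$, the lapse as $\mathcal N=\sqrt b\,(1+\alpha Y)$, and the spatial metric as

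$$
\Lambda^2dW^2+W^2\Sigma_{ij}(d\theta^i+B\nabla^iY\,dy)(d\theta^j+B\nabla^jY\,dy),\qquad \Lambda=\frac{e^{wY}}{\sqrt N},\qquad \Omega^{-1}\Sigma=\exp(2\Theta Y^i{}_j). \tag{17}
$$

The vector field $\zeta\,[Y\partial+(n/k^2)\nabla^iY\partial_i]$ preserves this form. It shifts $\Theta$ by $\zeta$, $\Phi$ by $\xi\zeta$, $w$ by $\partial\zeta+\zeta(1-\partial N/2N)$, and $B$ by $(n/k^2)\partial\zeta+\zeta/N$. Hence

$$
\psi\equiv nw-k^2B-\xi\Phi\ \longrightarrow\ \psi-\frac{\mathcal D}{2N}\zeta . \tag{18}
$$

We choose $\zeta$ so that $\psi=0$. A change of time coordinate then removes the angular part of the shift vector, leaving $hY\partial$. All three steps are algebraic, so the gauge is completely fixed. The remaining $\Phi$ and $\sqrt\mu\,\Theta$ are gauge invariant.

We now expand the ADM Lagrangian to second order. In an orthonormal frame, $\sqrt b$ times the extrinsic curvature has the radial, angular and mixed components

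$$
\Big(\dot w-\partial h-h+\frac{h\,\partial N}{2N}\Big)Y,\qquad \dot\Theta Y_{ij}-hY\Omega_{ij},\qquad \frac{N\dot B-h}{2\sqrt N}\nabla_iY .
$$

The normal derivative of the scalar field is $(\dot\Phi-\xi h)Y/\sqrt b$. After integrating $h\,\partial h$ by parts, the kinetic Lagrangian is

$$
L_{\rm kin}=\frac12\int dy\,\frac{JW^2}b\Big[\dot\Phi^2+\mu\dot\Theta^2+2h\dot\psi+\frac{k^2}{2N}(h+N\dot B)^2\Big]. \tag{19}
$$

With $\psi=0$, the shift equation gives $h=-N\dot B$, and only the first two terms survive.

The Gauss–Codazzi equation for the spheres puts the rest of the Lagrangian in the form

$$
L_{\rm pot}=\int dy\oint W^{n-1}\Big\{\frac{\mathcal N\Lambda}2\big[R_\Sigma-2W^2V-|\nabla\phi|^2\big]+\frac{\mathcal N}{2\Lambda}\Big[\frac{n-1}nH^2-|\Pi|^2-(\mathsf D\phi)^2\Big]+\frac{H\,\mathsf D\mathcal N}\Lambda+\nabla\mathcal N\!\cdot\!\nabla\Lambda\Big\}. \tag{20}
$$

Here $\mathsf D=\partial-B\nabla^iY\partial_i$ and $H=n+k^2BY$ exactly, while $\Pi_{ij}=(\partial\Theta-k^2B/n)Y_{ij}$ to first order.

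The first variation of $R_\Sigma$ is $2\mu k^2\Theta Y/n$, and the second-order term of $\oint R_\Sigma$ is $(n-2)\mu k^2\Theta^2/n$. Both follow from the formula for a conformal change of metric. Indeed, $Y_{ij}$ differs from $\Omega_{ij}Y$ by a Lie derivative, and $\oint[R_\Sigma-(n-1)(n-2)]\sqrt\Sigma$ is stationary at the round metric.

The lapse perturbation $\alpha$ enters (20) linearly and imposes

$$
J^{-1}\partial(JN\psi)+k^2\left[w+N(\gamma-1)B+\mu\Theta/n\right]=0 .
$$

In our gauge this constraint is algebraic:

$$
B=-\frac{2X}{\mathcal D},\qquad X=v\cdot\Psi,\qquad \Psi=(\Phi,\sqrt\mu\,\Theta),\qquad v=(\xi,\sqrt\mu). \tag{21}
$$

The second-order part of $-2L_{\rm pot}$ without $\alpha$ is $\int J\,dy$ of

$$
\begin{aligned}
&N|\partial\Psi|^2+(W^2V_{\phi\phi}+k^2)\Phi^2-nN\tau w^2+2w\Big(W^2V_\phi\Phi-N\xi\,\partial\Phi-\frac{\mu k^2}n\Theta\Big)-\frac{n-2}n\mu k^2\Theta^2\\
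&\qquad+Nk^2B\Big[2(n-1+\gamma)w-(n-1)B-2\xi\Phi-\frac{2\mu}n\partial\Theta\Big].
\end{aligned}\tag{22}
$$

We insert $nw=\xi\Phi+k^2B$. After integration by parts, the terms free of $B$ and $\Theta$ give $\Phi(\mathcal L_0+k^2)\Phi$, where

$$
\mathcal L_0=\mathcal L_{\rm f}+U,\qquad \mathcal L_{\rm f}=-\frac1J\,\partial\,JN\,\partial,\qquad U=W^2V_{\phi\phi}+\frac2{nJ}\partial(JN\xi^2). \tag{23}
$$

In the other terms we use (13), (21) and $nN(\gamma-1)=\mathcal D/2-k^2$. Apart from $N\mu(\partial\Theta)^2$, they add up to

$$
\mu(k^2-2n+2)\Theta^2+\frac{k^2N}n\Big\{2B(\partial X-2v\cdot\partial\Psi)+B^2\Big[\frac{k^2}n(\xi^2+\mu)+(1-\gamma)\mathcal D\Big]\Big\}. \tag{24}
$$

Now $2B\,\partial X=-\partial(\mathcal D^2B^2)/2\mathcal D$. Integrating this term by parts and using (16) replaces it by $B^2[(n-1+\gamma)\mathcal D-k^2(\xi^2+\mu)/n]$. The braces in (24) become

$$
n\mathcal DB^2-4B\,v\cdot\partial\Psi=\frac4{\mathcal DW^n}\,v_av_b\,\partial(W^n\Psi_a\Psi_b).
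$$

A last integration by parts yields the master system

$$
\frac{W^2}b\ddot\Psi+\mathcal L\Psi=0,\qquad 
\mathcal L=\mathcal L_{\rm f}+\begin{pmatrix}U+k^2&0\\0&k^2-2n+2\end{pmatrix}-\frac{2W}\sigma\,\partial\Big(\frac{\sigma N}W\,\mathbf q\Big),\qquad \mathbf q=\frac{2k^2}{n\mathcal D}\,vv^T . \tag{25}
$$

On using the background equations, this agrees with the potential of [12]. For $\ell=1$ only the first component is present.

For $\ell=0$ we keep $W$ unperturbed, and $B$ and $\Theta$ are absent. The two constraints make $JN\psi$ constant, which is a static change of the background. Setting this constant to zero gives $(W^2/b)\ddot\Phi+\mathcal L_0\Phi=0$. Conversely, each solution of this equation gives a full perturbation. One takes $h=0$ and $nw=\xi\Phi$, and integrates the $w$ equation for $\alpha$. The angular Einstein equation then follows from the Bianchi identity.

### B. Two identities and the stability criterion

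Differentiating the scalar equation $\partial(JN\xi)=JW^2V_\phi$ and inserting the result in (23) gives

$$
JU\xi=\partial^2(JN\xi)-(n+1)\,\partial(JN\xi)+\frac1n\partial(JN\xi^3).
$$

By (13), this is equivalent to

$$
JU\xi=\partial(JN\,\partial\xi+C\xi),\qquad\text{that is,}\qquad J\mathcal L_0\,\xi=\partial(C\xi). \tag{26}
$$

This identity has the same form for canonical and phantom fields. The function $\xi$ generates the radial rescaling used in Derrick's argument [13].

Next, let $\mathcal M=\mathcal L_{\rm f}+(\text{a potential})$ be a one-component operator. For $u>0$ and compactly supported $\Phi$,

$$
\int dy\,J\,\Phi\mathcal M\Phi=\int dy\,J\Big[Nu^2\Big(\partial\frac\Phi u\Big)^2+\frac{\mathcal Mu}u\Phi^2\Big]. \tag{27}
$$

So $\mathcal M\ge0$ whenever some positive $u$ satisfies $\mathcal Mu\ge0$. A downward jump of $\partial u$ is allowed, since it adds a positive delta function to $\mathcal Mu$.

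We call a black hole *linearly stable* if $\mathcal L_0\ge0$ and $\mathcal L\ge0$ for all $\ell\ge1$. Every dynamical sector then has a conserved positive energy.

This excludes growing modes. Take a perturbation proportional to $e^{-i\omega t}$ with ${\rm Im}\,\omega>0$, regular on the future horizon and decaying at infinity. The gauge transformation (18) involves $w$ and $B$ only through $Nw$ and $NB$, so $\Psi$ is also regular on the future horizon. Hence $\Psi$ decays exponentially at both ends of the tortoise coordinate. Positivity would make $\omega^2$ real and non-negative, so $\Psi=0$, and then $w=B=h=0$. The scalar equation now gives $\xi\,\partial\alpha=0$, and for $\ell\ge1$ the $(W,i)$ Einstein equation gives $\partial(\alpha\sqrt b/W)=0$. So $\alpha$ vanishes for $\ell\ge1$ and is a reparametrization of time for $\ell=0$.

## IV. Stability in Various Spacetime Dimensions

### A. The $4\le D\le11$ cases

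*For $D\le11$, every admissible asymptotically flat exterior with non-constant $\phi$ has an exponentially growing spherical perturbation.* We assume nothing about $V$ beyond smoothness, and nothing about the sign of $f$ or the rate of decay.

Let $Q[\Phi]=\int J[N(\partial\Phi)^2+U\Phi^2]\,dy$. Let $\eta$ equal $1$ at the horizon and vanish for large $y$. Using (26) and integrating by parts, we obtain

$$
Q[\eta\xi]=-\frac12C(r_h)\,\xi_h^2+\int dy\,J\xi^2\Big[N(\partial\eta)^2+2N(1-\gamma)\,\eta\,\partial\eta-(n-1)\eta^2\Big]. \tag{28}
$$

The horizon term is non-positive. To control the integral, note first that $\int\xi^2dy=n|\ln\sigma_h|$ is finite, because $\sigma\to1$. With $\mathcal D_1=2n-2nN(1-\gamma)$ and $f=\pm1$, we also have

$$
\partial(J\mathcal D_1)=\pm2J\xi^2,\qquad \partial N=2(N-1)+\frac{\mathcal D_1}n\mp\frac{2N\xi^2}n . \tag{29}
$$

The first equation bounds $\mathcal D_1$ by a decaying exponential plus its convolution with $\xi^2$. So $\mathcal D_1$ is integrable in $y$ and tends to zero. Since $N$ is bounded, integrating the second equation from infinity shows that $N-1$ is integrable too.

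Let $\beta(y)$ be the positive root of

$$
N\beta^2-2N(1-\gamma)\beta=n-1 .
$$

It is a smooth function of $N$ and $\mathcal D_1$, so $\beta-(1+\sqrt n)$ is integrable at infinity.

Choose $y_0$ so that $\xi$ does not vanish identically on $y<y_0$. Set $\eta=1$ for $y\le y_0$ and $\partial\ln\eta=-\beta$ for $y>y_0$. The region $y<y_0$ contributes a strictly negative amount to (28), and the region $y>y_0$ contributes nothing. Moreover,

$$
J\eta^2=O\big(W^{\,n-3-2\sqrt n}\big),\qquad n-3-2\sqrt n=(\sqrt n-3)(\sqrt n+1). \tag{30}
$$

This is bounded precisely when $n\le9$. In that case, cutting $\eta$ off on $[y_1,y_1+1]$ costs at most ${\rm const}\int_{y_1}^{y_1+1}\xi^2dy$, which tends to zero as $y_1\to\infty$. Hence $Q$ takes a negative value.

In the tortoise coordinate, $Q=\int W^n[(d\Phi/dr_*)^2+bU\Phi^2/W^2]\,dr_*$, and $b$ decays exponentially towards the horizon. A slow cutoff at that end therefore changes $Q$ arbitrarily little. After smoothing, we obtain a compactly supported $\Phi_0$ with $Q[\Phi_0]<0$.

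Put $\|\Phi\|^2=\int W^n\Phi^2dr_*$, and evolve the data $(\Phi_0,\lambda\Phi_0)$ with $\lambda=\sqrt{-Q[\Phi_0]}/\|\Phi_0\|$. The energy is zero, so $\partial_t^2\|\Phi\|^2=4\|\dot\Phi\|^2$. By the Cauchy–Schwarz inequality, $\ln\|\Phi\|$ is convex in $t$. Therefore $\|\Phi(t)\|\ge e^{\lambda t}\|\Phi_0\|$, as claimed.

The argument has two further consequences.

First, suppose that the fall-off is that of Schwarzschild, so that $1-N$ and $\gamma$ are $O(W^{1-n})$. Then $J\mathcal D_1$ is bounded, and (29) gives $\int J\xi^2dy<\infty$. The choice $\eta=1$ now proves instability in every dimension. This applies to the solutions (5) with $r_h>0$. It also shows that stable hair must decay slowly.

Second, the asymptotically flat solutions of [2] with $r_h>0$ are unstable for all $4\le D\le13$. Only $D=12,13$ remain to be checked. These solutions have $\xi\propto1/r$, so (26) gives $U\to-3(n-2)$ at infinity. For $\Phi=W^{-(n-1)/2}\eta$, with $\eta$ a wide and distant bump in $y$, the sign of $Q$ is that of $(n-1)^2/4-3(n-2)$. This is negative for $n=10$ and $n=11$.

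### B. The $D\ge12$ cases

*For each $D\ge12$ there is a number $K_D$ such that the regular black holes (3), (10) with $r_h>K_DA$ are linearly stable.*

We choose units with $W_h=1$, and set $\epsilon=A^{2a}$ and $x=W^{1-n}\in(0,1]$. Large $r_h/A$ means small $\epsilon$. Below, $O(\epsilon)$ denotes a function that is bounded by ${\rm const}\cdot\epsilon$ on all of $W\ge1$, as is each of its $\partial$-derivatives. The constants do not depend on $\ell$.

By (10), $\epsilon W^{-2a}=z(1+z)^{-2a}$. So $z$, $\sigma$ and $\xi^2/z=f(1+z)^2\sigma^2$ are analytic functions of $\epsilon W^{-2a}$ near zero. Therefore

$$
\sigma=1+O(\epsilon),\qquad 0<\xi=O(\sqrt\epsilon),\qquad \partial\ln\xi=-a+O(\epsilon).
$$

Next we integrate $\partial C=-2(n-1)J$ and $\partial(b/W^2)=\sigma C/W^{n+1}$. The constant $C(r_h)=n-1+O(\epsilon)$ is fixed by the vanishing of $b/W^2$ at both ends. The result is

$$
\frac CJ=-2+(n+1)x+O(\epsilon),\qquad N=(1-x)[1+O(\epsilon)],\qquad \mathcal D=2(k^2-n)+n(n+1)x+O(\epsilon). \tag{31}
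$$

Equation (26) now gives $U=-(a+2)(n-1-a)-a(a+n+1)x+O(\epsilon)$. For any fixed $p$ it follows that

$$
W^p\mathcal L_0W^{-p}=p(n-1-p)-(a+2)(n-1-a)+\big[p^2-a(a+n+1)\big]x+O(\epsilon). \tag{32}
$$

We need one more identity. If $q=\partial\ln G>0$, direct differentiation gives, for any $u>0$,

$$
G\Big[\mathcal L_{\rm f}-\frac{2W}\sigma\partial\Big(\frac{\sigma Nq}W\Big)\Big]\frac uG=\mathcal L_{\rm f}u+Nq\,u\;\partial\ln\frac{u^2W^{2n}}{JN\,\partial G}. \tag{33}
$$

#### 1. The $\ell=0$ case

We take $p=(n-1)/2$ in (32). The coefficient of $x$ is positive. For $a=1/n$ we have $(a+2)(n-1-a)<2n-1$, so

$$
W^p\mathcal L_0W^{-p}>\frac{n^2-10n+5}4+O(\epsilon). \tag{34}
$$

The first term is positive for $n\ge10$. By (27), $\mathcal L_0\ge0$ for small $\epsilon$.

#### 2. The $\ell=1$ case

Here $\mathcal L=\mathcal L_0+n-(2W/\sigma)\,\partial(\sigma Nq/W)$, with $q=2\xi^2/\mathcal D=\partial\ln G$. The last term is not uniformly small. At large distances the hair dominates $G$, and $q$ is of order one for every $\epsilon>0$. We therefore treat that region exactly.

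Let $u_*=\sqrt b\,\xi/W$. Since $\partial G=2J\xi^2$, Eq. (33) reads

$$
G\,\mathcal L\,\frac uG=(\mathcal L_0+n)u+2Nq\,u\;\partial\ln\frac u{u_*}. \tag{35}
$$

In the outer region we take $u=u_*$. Equation (26) implies $J\mathcal L_0(\eta\xi)=\eta\,\partial(C\xi)-\xi^{-1}\partial(JN\xi^2\partial\eta)$. For $\eta=\sqrt b/W$ we have $JN\partial\eta=C\eta/2$, and so

$$
(\mathcal L_0+n)u_*=\big[1-N(1-\gamma)^2\big]u_*=\frac{W^2Z}{4b}\,u_*,\qquad Z=\frac{4b}{W^2}-\frac{C^2}{W^{2n}},\qquad \partial Z=\frac{2\sigma C\mathcal D}{W^{n+1}} . \tag{36}
$$

The function $Z$ vanishes at infinity, $\mathcal D$ is positive and $C$ is decreasing. Hence $Z>0$ wherever $C<0$, and $\mathcal L(u_*/G)>0$ in that whole region.

In the inner region we take

$$
u_1=W^{-1-a}\big(1-\delta W^{-\nu}\big),\qquad \nu=n-3-2a,\qquad \delta=\frac1{2n^3}.
$$

After $n$ is added to (32), its constant term becomes $(p-1-a)(n-2-a-p)$. This vanishes for both powers in $u_1$. The coefficient of $x$ is $1-a(n-1)=1/n$ for the first power, which is the reason for our choice of $a$. For the second power it is less than $n^2$. At $\epsilon=0$ we thus have

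$$
(\mathcal L_0+n)u_1\ge\frac{x\,W^{-1-a}}{2n},\qquad \partial\ln\frac{u_1}{u_*}=\frac{\delta\nu W^{-\nu}}{1-\delta W^{-\nu}}-\frac{(n-1)x}{2(1-x)} . \tag{37}
$$

Since $0<\nu<n-1$, we can fix a radius $W_1$, depending only on $n$, at which the last expression is positive and $(n+1)x<2$. For small $\epsilon$ we still have $\partial\ln(u_1/u_*)>0$ and $C<0$ at $W_1$.

On the compact interval $[1,W_1]$, $q$ is of order $\epsilon$ and $N\partial\ln(u_1/u_*)$ is bounded. Equations (35) and (37) therefore give $\mathcal L(u_1/G)>0$ there for small $\epsilon$.

Finally, we join $u_1$ continuously to a positive multiple of $u_*$ at $W_1$. The derivative jumps downward. Applying (27) to the resulting function divided by $G$ gives $\mathcal L\ge0$.

#### 3. The $\ell\ge2$ case

Now $k^2\ge2(n+1)$, so (31) gives $\mathcal D\ge k^2$ for small $\epsilon$. The ratio $k^2/\mathcal D$ and its derivatives are bounded uniformly in $\ell$, and $\mu\le n(n-1)$. Consequently

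$$
\mathcal L=\begin{pmatrix}\mathcal L_0+k^2+O(\epsilon)&O(\sqrt\epsilon)\\O(\sqrt\epsilon)&\mathcal L_2\end{pmatrix}, \tag{38}
$$

where the potential of $\mathcal L_2$ differs by $O(\epsilon)$ from its Schwarzschild value. We need a lower bound on $\mathcal L_2$ that is uniform in $\ell$.

At $\epsilon=0$ we have $\partial G\propto W^{n-1}$ and $q=2(n-1)(k^2-n)/\mathcal D\in(0,n-1)$. Equation (33) gives $\mathcal L_2(W^{-p}/G)=R_p\,W^{-p}/G$, with

$$
R_p=p(n-1-p)+p^2x+k^2-2(n-1)+q\big[2(1-p)(1-x)-(n-1)x\big]. \tag{39}
$$

We use two values of $p$. The value $p=\ell$ corresponds to the deformation of Ishibashi and Kodama [14]. From $k^2-n=(\ell-1)(\ell+n)$ and $n-1-q=n(n+1)qx/[2(k^2-n)]$ we find

$$
R_\ell=\ell^2x+\ell qx\Big(2-\frac{n+1}{\ell+n}\Big)\ge4x,\qquad R_0\ge k^2-2(n-1)-(n-1)^2x . \tag{40}
$$

By (27), $\mathcal L_2\ge R_\ell$ and $\mathcal L_2\ge R_0$ as quadratic forms. Averaging these bounds with weights proportional to $(n-1)^2$ and $4$ cancels $x$. Since $k^2-2(n-1)\ge2k^2/(n+1)$, we obtain at $\epsilon=0$

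$$
\mathcal L_2\ge c_nk^2,\qquad c_n=\frac8{(n+1)[(n-1)^2+4]} . \tag{41}
$$

For $\epsilon>0$, the weights $J$ and $JN$ in the quadratic form change by factors $1+O(\epsilon)$. The potential is bounded by ${\rm const}\cdot k^2$ and changes by $O(\epsilon)$. Hence $\mathcal L_2\ge[c_n-O(\epsilon)]k^2$.

Together with $\mathcal L_0\ge0$, this shows that both diagonal entries of (38) exceed $c_nk^2/2$ for small $\epsilon$. They dominate the off-diagonal entries, so $\mathcal L\ge c_nk^2/4$ for all $\ell\ge2$ at once.

Each of the three cases requires only that $\epsilon$ lie below a bound depending on $n$. Together with (14), they prove linear stability.

## V. Conclusions

We have found the critical dimension for stable scalar hair on admissible, asymptotically flat exteriors of the theory (1). For $D\le11$ no potential supports such hair. For every $D\ge12$, the solutions (3), (10) with large $r_h/A$ are stable in all sectors and multipoles. They are geodesically complete, have bounded curvature and no inner horizon, and are ghost-free outside the horizon. We also showed that the solutions of [2] with $r_h>0$ are unstable for $4\le D\le13$.

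The divergent mass and the failure of the first law found in [2] can be cured in every $D\ge4$, by the solutions (4)–(6). On admissible exteriors the two improvements cannot be combined, because Schwarzschild fall-off forces instability.

Our stability result is linear and concerns the exterior. We have not computed $K_D$, and we have not followed perturbations through the interior surfaces where $f$ changes sign. The potential of the stable solutions depends on $A$ and $r_h$, so it remains open whether one fixed theory has a continuous family of stable regular black holes. We have also not decided the stability of the purely phantom solutions of [2] for $D\ge14$. For these, (29) shows that $\mathcal D_1$ changes sign in the exterior, and the dipole needs a separate analysis.
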